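# A tight Θ(1/√ε) trade-off for fully dynamic Euclidean bi-chromatic matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goranci, Kiss, Patel, Seybold, Szilagyi and Zheng maintain an expected $O(1/\varepsilon)$-approximate Euclidean bi-chromatic matching in $O(n^\varepsilon/\varepsilon)$ worst-case update time. We improve the ratio to $O(1/\sqrt\varepsilon)$, with $O(n^\varepsilon)$ worst-case update time, in every fixed dimension. We also prove that this ratio is optimal up to a constant factor, even on the line and even for randomized algorithms with amortized bounds. More generally, the best ratio achievable with $\rho\ge \operatorname{polylog} n$ changes to the matching per update is $\Theta(\sqrt{\log n/\log\rho})$. The main new tool is a random linear tilt of the distances.

## 1. Introduction

### Model

The dimension $d$ is fixed. The red points $A$ and blue points $B$ satisfy $|A|=|B|\le n$ and lie in $\{0,\dots,\Delta-1\}^d$, where $\Delta=n^{O(1)}$. This is our form of the polynomial-spread assumption of [1]. Real points in a box of side $n^{O(1)}$ with red–blue distances at least $n^{-O(1)}$ can be rounded to such a grid at a constant-factor loss.

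The sets start empty. An update inserts or deletes one red and one blue point. The algorithm stores a perfect red–blue matching explicitly. Its *recourse* is the number of edges added or removed per update. It has *ratio* $\beta$ if, for every update sequence fixed in advance and at every time, its expected cost is at most $\beta\cdot\mathrm{OPT}$.

Logarithms are binary. Hidden constants depend only on $d$ and on the exponent in $\Delta=n^{O(1)}$.

### Previous results

To our knowledge, the best known trade-off is that of Goranci et al. [1]: ratio $O(1/\varepsilon)$ with worst-case update time $O(n^\varepsilon/\varepsilon)$. Logarithmic ratios are known for general metrics [2] and for high dimensions [3]. On the line, constant ratio with at most logarithmic amortized recourse is known when one colour is fixed and the other only arrives [2, 4, 5].

The known lower bounds are far from these. Ratio $2-\delta$ requires $\Omega(n)$ recourse [1]. Extending a non-bipartite bound of Bhore, Filtser and Tóth [6], de Berg, Schmidt-Kraepelin and Ștef [7] showed that worst-case recourse $o(\log n)$ forces an unbounded ratio. These bounds leave open a constant ratio with polylogarithmic update time.

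### New results

**Theorem 1 (algorithm).** Let $(\log n)^{-1/(2d+2)}\le\varepsilon\le1$; this includes every fixed $\varepsilon$ once $n$ is large. There is a fully dynamic algorithm with ratio $O(1/\sqrt\varepsilon)$ and worst-case update time $O(n^\varepsilon)$.

More generally, for every $\varepsilon\in[1/\log n,1]$ there is an algorithm with worst-case update time $n^\varepsilon\log^{O(1)}n$ and ratio
$$O\Big(\varepsilon^{-1/2}+\varepsilon^{-1}(\varepsilon\log n)^{-1/(4d+2)}\Big).$$

**Theorem 2 (lower bound).** Already for $d=1$, $\Delta=n$ and distinct points, every randomized algorithm with expected amortized recourse $\rho\ge1$ has ratio
$$\Omega\Big(\sqrt{\log n/\log(\rho\log n)}\Big).$$

Update time bounds recourse. Hence update time $O(n^\varepsilon)$ forces ratio $\Omega(1/\sqrt\varepsilon)$, and the first part of Theorem 1 is optimal. In particular, a constant ratio requires polynomial update time.

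**Theorem 3 (recourse trade-off).** There is a constant $C$ such that, for $\log^Cn\le\rho\le n$, the best ratio achievable with recourse $O(\rho)$ is $\Theta(\sqrt{\log n/\log\rho})$. The upper bound has worst-case recourse and polynomial update time.

For $\varepsilon$ below the range in the first part of Theorem 1, we improve the ratio of [1] whenever $\varepsilon\log n\to\infty$, with a polylogarithmic overhead in time. We do not determine the optimal ratio as a function of *time* in that range.

### Approach and credit

As in [1, 8], we use a randomly shifted hierarchy of $L\approx1/\varepsilon$ grids. Each cell exports some unmatched mass to its parent. In [1] a cell exports only its colour imbalance, and each level costs $O(\mathrm{OPT})$.

Our cells instead choose their exports by solving a matching problem with penalties, in which moving from $a$ to $b$ costs $\operatorname{dist}(a,b)+\langle p,b-a\rangle$. Here $p$ is one global random vector. The tilt changes the cost of every perfect matching by the same amount, but it affects which *partial* matchings are optimal.

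Let $V_i(p)$ be the optimal value with the penalty of level $i$. We show that level $i$ costs, in expectation,
$$O\big((V_i-V_{i-1})/t+t\cdot\mathrm{OPT}\big),\qquad t\approx1/\sqrt L .$$
The first terms telescope, so the total is $O(\sqrt L)\,\mathrm{OPT}$.

Several ingredients come from earlier work.

- The path swap in Lemma 7 is the usual exchange argument for flows; see [11].
- Tabulating a convex cell cost function with a small $\ell_1$ term added (Section 5) is due to Andoni, Nikolov, Onak and Yaroslavtsev [9].
- The splitting of scales in Section 7 follows Indyk [10].
- The lower bound uses a multiscale random-walk effect, as does the bound of Peserico and Scquizzato [12] for online matching without recourse.

The only outside results we use are polynomial-time linear programming, balanced search trees, and textbook facts on minimum-cost flow [13]: polynomial-time solvability, integrality, flow decomposition, and optimality of shortest augmenting paths.

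## 2. Charges and flows

From now on $\operatorname{dist}$ is the $\ell_1$ distance, which loses a factor $\sqrt d$.

A *charge* is a finitely supported function $g:\mathbb R^d\to\mathbb R$. Write $[a]$ for the unit charge at $a$, and
$$|g|=\sum_a|g(a)|,\qquad \tau(g)=\sum_ag(a),\qquad \mu(g)=\sum_ag(a)\,a .$$
A charge is *balanced* if $\tau(g)=0$. A *dipole* is a charge $[a]-[b]$.

A *flow* $y$ puts nonnegative amounts on finitely many arcs. Its boundary is $\partial y=\sum y(a,b)([a]-[b])$ and its length is $\sum y(a,b)\operatorname{dist}(a,b)$.

For balanced $g$, let $\|g\|$ be the minimum length of a flow with boundary $g$. This is a norm. The minimum is attained using arcs within the support of $g$, and by an integer flow if $g$ is integer. If $g$ is supported in a cube of side $s$, then
$$\|\mu(g)\|_1\le\|g\|\le ds|g|/2. \tag{1}$$

The input is the charge $f=\sum_{a\in A}[a]-\sum_{b\in B}[b]$. We have $\mathrm{OPT}=\|f\|$, and each update adds a dipole to $f$. It suffices to maintain a short integer flow.

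**Lemma 4.** Suppose an integer flow $y$ with $\partial y=f$ consists of at most $Y$ unit arcs and changes by at most $\kappa$ unit arcs per update. Then one can maintain a perfect matching of cost at most the length of $y$, with recourse $O(\kappa+1)$ and worst-case time $O((\kappa+1)\log(n+Y))$.

*Proof.* Call red points and heads of unit arcs *arrivals*. Call blue points and tails *departures*. Since $\partial y=f$, each location has equally many of both, and we maintain a bijection between them. These links split the points and arcs into cycles and red-to-blue paths. Match the two ends of each path. The triangle inequality gives the cost bound.

Store each path or cycle in a balanced tree supporting split and concatenation. On an update, cut the links of deleted objects and create the new objects. There are now $O(\kappa+1)$ unlinked arrivals and departures, equally many of each at every location. Link them arbitrarily and read off the ends of the affected paths. This takes $O(\kappa+1)$ tree operations. ∎

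**Lemma 5.** If a balanced integer charge on $N$ fixed locations changes by a dipole, an optimal integer flow for it can be updated in $O(N^3)$ time, changing fewer than $N$ unit arcs.

*Proof.* Augment along a simple shortest path in the residual network, found by Bellman–Ford. ∎

## 3. The random tilt

For $\lambda>0$, $p\in[-1,1]^d$ and charges $g,w$ with $\tau(g)=\tau(w)$, define
$$\Phi_{\lambda,p}(g,w)=\|g-w\|+\langle p,\mu(w-g)\rangle+\lambda|w| .$$
Think of $w$ as the part of $g$ left unmatched. For integer $g$, let $V_\lambda(g;p)$ be the infimum of $\Phi_{\lambda,p}(g,w)$ over integer $w$. Since $\Phi$ is subadditive in the pair $(g,w)$, the value $V_\lambda(g;p)$ is subadditive in $g$.

Call $\operatorname{dist}(a,b)+\langle p,b-a\rangle$ the *tilted length* of $(a,b)$. It is nonnegative.

**Lemma 6.** Let $f$ be a balanced integer charge. Then $V_\lambda(f;p)$ is the minimum, over partial matchings $M$ from positive to negative units of $f$, of
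$$(\text{tilted length of }M)+\lambda\,u(M),$$
where $u(M)$ is the number of unmatched units. In particular, $V_\lambda(f;p)$ is concave in $p$ and lies in $[0,2\|f\|]$.

*Proof.* For "$\le$", let $w$ be the charge of the unmatched units.

For "$\ge$", fix $w$ and take a shortest perfect matching from $f^++w^-$ to $f^-+w^+$. Its tilted length is $\|f-w\|+\langle p,\mu(w-f)\rangle$. Delete all pairs containing a unit of $w$. The tilted length does not increase, and at most $|w|$ units of $f$ become unmatched.

A minimum of affine functions is concave. An optimal perfect matching gives the bound $2\|f\|$. ∎

The next lemma is the key inequality. It says that two good solutions can be far apart only if the optimal value bends sharply as a function of $p$.

**Lemma 7 (exchange).** Let $g,w,w'$ be integer charges with the same total. Let $t>0$ and $\|p\|_\infty+t\le1$. Then
$$t\,\|w-w'\|\le\sum_{j=1}^d\Big(\Phi_{\lambda,p}(g,w)+\Phi_{\lambda,p}(g,w')-V_\lambda(g;p-te_j)-V_\lambda(g;p+te_j)\Big).$$

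*Proof.* Take optimal integer flows $y,y'$ with $\partial y=g-w$ and $\partial y'=g-w'$. View them as signed flows on the undirected complete graph on the union of the supports. Then $\partial(y'-y)=w-w'$.

Decompose $y'-y$ into unit cycles and unit paths that traverse every edge in the direction of $y'-y$. Each path $l$ starts at a point $a_l$ where $w>w'$ and ends at a point $b_l$ where $w<w'$. Thus $w-w'=\sum_l([a_l]-[b_l])$. With $v_l=b_l-a_l$ and $D_j=\sum_l|v_{l,j}|$, we get
$$\|w-w'\|\le\sum_jD_j .$$

Fix $j$, and let $z$ be the sum of the paths with $v_{l,j}>0$. Put $x=w-\partial z$ and $x'=w'+\partial z$. The flows $y+z$ and $y'-z$ have boundaries $g-x$ and $g-x'$. On every edge, their values lie between those of $y$ and $y'$ and have the same sum. At every point, the same holds for $x,x'$ relative to $w,w'$. Convexity of the absolute value gives
$$\|g-x\|+\|g-x'\|\le\|g-w\|+\|g-w'\|,\qquad |x|+|x'|\le|w|+|w'| .$$
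Since also $x+x'=w+w'$,
$$\Phi_{\lambda,p}(g,x)+\Phi_{\lambda,p}(g,x')\le\Phi_{\lambda,p}(g,w)+\Phi_{\lambda,p}(g,w').$$
Moreover,
$$\mu(x)_j-\mu(x')_j=-\sum_lv_{l,j}+2\sum_{l:\,v_{l,j}>0}v_{l,j}=D_j .$$
Using $x$ at tilt $p-te_j$ and $x'$ at tilt $p+te_j$ therefore gives
$$V_\lambda(g;p-te_j)+V_\lambda(g;p+te_j)\le\Phi_{\lambda,p}(g,w)+\Phi_{\lambda,p}(g,w')-tD_j .$$
Sum over $j$. ∎

Fix an integer $L\ge4$ and put $t=1/(2\lceil\sqrt L\rceil)\le1/4$. The algorithm draws $p$ once, with independent coordinates uniform on $t\mathbb Z\cap[-\frac12,\frac12]$.

**Lemma 8 (averaging).** For every balanced integer $f$, every $\lambda$ and every $j$,
$$\mathbb E_p\big[2V_\lambda(f;p)-V_\lambda(f;p-te_j)-V_\lambda(f;p+te_j)\big]\le16t^2\|f\| .$$

*Proof.* Fix the other coordinates, and let $v$ be $V_\lambda(f;p)$ as a function of $p_j$. It is concave on $[-1,1]$ with values in $[0,2\|f\|]$, so it is $8\|f\|$-Lipschitz on $[-\frac34,\frac34]$. Summed over the $1+1/t$ values of $p_j$, the expression telescopes to
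$$\big(v(-\tfrac12)-v(-\tfrac12-t)\big)+\big(v(\tfrac12)-v(\tfrac12+t)\big)\le16t\|f\|.$$
Divide by $1+1/t$. ∎

## 4. The hierarchy and its cost

In Sections 4–6, $f$ is any integer charge on $\{0,\dots,\Delta-1\}^d$ with $|f|=O(n)$. It is balanced except in the middle of an update. Set
$$r=\max\{2,\lceil\Delta^{1/L}\rceil\},\quad m=L^2,\quad k=m^d,\quad s_i=r^i,\quad \alpha_i=s_i/m,\quad\lambda_i=s_i/L .$$
Draw $\xi$ uniformly from $\{0,\dots,r^L-1\}^d$, independently of $p$. For $0\le i\le L$, the *level-$i$ cells* are the cubes $\xi+s_iz+[0,s_i)^d$ with $z\in\mathbb Z^d$. Two integer points $a,b$ lie in different level-$i$ cells with probability at most $\operatorname{dist}(a,b)/s_i$. At most $2^d$ level-$L$ cells meet the input grid.

For a cell $Q$, let $c_Q$ be its lower corner and $f_Q$ the restriction of $f$ to $Q$. Call $Q$ *empty* if $f_Q=0$. We drop the subscripts of $s,\alpha,\lambda$ when the level is clear.

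### Local problems

The only *site* of a level-0 cell is its corner. A cell of level at least 1 is divided into $k$ congruent subcubes, and its sites are their lower corners. Let $X_Q$ be the affine space of real charges on the sites of $Q$ with total $\tau(f_Q)$.

At level 0 we have $X_Q=\{f_Q\}$, and we put $F_Q=0$. At higher levels, with $C$ ranging over the children of $Q$, define for $x\in X_Q$
$$F_Q(x)=\alpha|x|+\min_{x_C\in X_C}\Big\{\sum_CF_C(x_C)+\Big\|\sum_Cx_C-x\Big\|\Big\}, \tag{2}$$
$$H_Q(x)=F_Q(x)+\langle p,\mu(x-f_Q)\rangle+\lambda|x| .$$
Let $h_Q$ be the minimum of $H_Q$ over integer $x\in X_Q$. For balanced $g$, write $\|g\|_Q=\|g\|+\alpha|g|$.

**Lemma 9.** Let $Q$ have level at least 1, and let $x,x'\in X_Q$.

(a) $F_Q(x)\ge\|f_Q-x\|+\alpha|x|$. Hence $H_Q(x)\ge\Phi_{\lambda,p}(f_Q,x)$ and
$$\tfrac12F_Q(x)+\lambda|x|\le H_Q(x)\le\tfrac32F_Q(x)+\lambda|x| .$$

(b) $F_Q$ and $H_Q$ are convex. Moreover,
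$$|F_Q(x)-F_Q(x')|\le\|x-x'\|_Q\le2ds|x-x'|,\qquad |H_Q(x)-H_Q(x')|\le2ds|x-x'| .$$

(c) Suppose $f$ changes by $\pm[a]$ with $a\in Q$, and $x$ is replaced by $x\pm[c_Q]$. Then the value of $F_Q$ changes by at most $4ds$, and that of $H_Q$ by at most $6ds$. In particular, $h_Q$ changes by at most $6ds$.

(d) If $Q$ is empty, then $F_Q(x)=\|x\|_Q$ and $h_Q=0$.

*Proof.* (a) The first claim follows by induction from the triangle inequality. By (1), the tilt term is then at most $\frac12\|f_Q-x\|\le\frac12F_Q(x)$ in absolute value.

(b) Partial minimization preserves convexity. Reusing the same $x_C$ for $x$ and $x'$ gives the bound for $F_Q$. The change in $H_Q$ is at most $\frac32\|x-x'\|+(\alpha+\lambda)|x-x'|$. Now apply (1).

(c) For the child $C$ containing $a$, replace $x_C$ by $x_C\pm[c_C]$. The norm in (2) changes by at most $ds$, and $\alpha|x|$ by at most $s$. By induction, $F_Q$ changes by at most $(d+1)(s+s/r+\cdots)\le4ds$. The two further terms of $H_Q$ change by at most $ds/2$ and $s$.

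(d) By induction, taking all $x_C=0$ gives $F_Q(x)\le\|x\|_Q$. Now use (a). ∎

The local problems lose little against the global one. Write $V_i(p)=V_{\lambda_i}(f;p)$.

**Lemma 10.** For each value of $p$ and each $1\le i\le L$,
$$\mathbb E_\xi\sum_{Q\text{ of level }i}h_Q\le V_i(p)+O(\|f\|/L).$$

*Proof.* Let $M$ attain $V_i(p)$ in Lemma 6, chosen independently of $\xi$. Let $u=u(M)$, and let $\ell$ be the untilted length of $M$. Since $\|p\|_\infty\le\frac12$, we have $\ell/2+\lambda_iu\le V_i(p)\le2\|f\|$.

For a unit $a$ of $f$, put $\pi_0(a)=a$. For $l\ge1$, let $\pi_l(a)$ be the level-$l$ site whose subcube contains $a$. Then $\operatorname{dist}(a,\pi_l(a))\le d\alpha_l$.

Call $a$ *open at level $l$* if it is unmatched in $M$ or its partner lies in another level-$l$ cell. The number $N_l$ of such units satisfies
$$\mathbb E N_l\le u+2\ell/s_l .$$
For each cell $P$ of level $l\le i$, let $x_P$ be the signed sum of $[\pi_l(a)]$ over the units $a\in P$ open at level $l$. This is an integer point of $X_P$.

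For $l\ge1$, the charge $\sum_{C\text{ child of }P}x_C-x_P$ is a sum of two kinds of dipoles:

- $\pm([\pi_{l-1}(a)]-[\pi_l(a)])$ for each unit $a\in P$ open at level $l$;
- $[\pi_{l-1}(a)]-[\pi_{l-1}(b)]$ for each pair $(a,b)\in M$ in $P$ that is open at level $l-1$ but not at level $l$.

Let $M'\subseteq M$ consist of the pairs not open at level $i$. Substituting in (2) and summing over the level-$i$ cells gives
$$\sum_QF_Q(x_Q)\le\sum_{(a,b)\in M'}\operatorname{dist}(a,b)+(3d+1)\sum_{l=1}^i\alpha_lN_l .$$
The tilt terms of the $H_Q(x_Q)$ sum to at most $\sum_{(a,b)\in M'}\langle p,b-a\rangle+d\alpha_iN_i$. The penalty terms sum to at most $\lambda_iN_i$. Tilted lengths are nonnegative, so
$$\sum_Qh_Q\le(\text{tilted length of }M)+\lambda_iN_i+O\Big(\sum_{l=1}^i\alpha_lN_l\Big).$$
Finally, $\lambda_i\mathbb EN_i\le\lambda_iu+2\ell/L$, and
$$\sum_{l=1}^i\alpha_l\,\mathbb EN_l\le2\alpha_iu+2L\ell/m=(2\lambda_iu+2\ell)/L=O(\|f\|/L).\qquad∎$$

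### The maintained flow

Each cell $Q$ holds an integer *export* $W_Q\in X_Q$. At level 0 it is $f_Q$. At higher levels we maintain the invariant
$$H_Q(W_Q)\le(1+4/L)\,h_Q . \tag{I}$$
For an empty cell this forces $W_Q=0$.

For cells $Q$ of level at least 1, put
$$g_Q=\sum_{C\text{ child of }Q}W_C-W_Q,\qquad\text{and put}\qquad g_{\rm top}=\sum_{Q\text{ of level }L}W_Q .$$
These are balanced integer charges, and they sum to $f$. Our flow $y$ is the sum of optimal integer flows for each of them, so $\partial y=f$.

**Proposition 11.** If (I) holds in every cell, however the exports were chosen, then the expected length of $y$ is $O(\sqrt L)\,\|f\|$.

*Proof.* Let $S_i=\sum_{Q\text{ of level }i}H_Q(W_Q)$. By (I), Lemma 10 and $V_i\le2\|f\|$,
$$\mathbb ES_i\le\mathbb EV_i(p)+O(\|f\|/L). \tag{3}$$
By Lemma 9(a), $\|f_Q-W_Q\|\le2H_Q(W_Q)$. Hence the level-1 charges $g_Q=f_Q-W_Q$ cost at most $2S_1$ in total, and $\|g_{\rm top}\|\le\|f\|+2S_L$. Both bounds have expectation $O(\|f\|)$.

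Now let $Q$ have level $i\ge2$. Apply Lemma 7 with $g=f_Q$, $w=\sum_CW_C$, $w'=W_Q$ and penalty $\lambda_{i-1}$. Subadditivity, Lemma 9(a) and $\lambda_{i-1}\le\lambda_i$ give
$$\Phi_{\lambda_{i-1},p}(f_Q,w)\le\sum_CH_C(W_C),\qquad \Phi_{\lambda_{i-1},p}(f_Q,w')\le H_Q(W_Q).$$
Subadditivity also gives $\sum_QV_{\lambda_{i-1}}(f_Q;q)\ge V_{i-1}(q)$ for every tilt $q$. Summing over the level-$i$ cells,
$$t\sum_Q\|g_Q\|\le\sum_{j=1}^d\big(S_{i-1}+S_i-V_{i-1}(p-te_j)-V_{i-1}(p+te_j)\big).$$
Take expectations and use (3) and Lemma 8:
$$t\,\mathbb E\sum_Q\|g_Q\|\le d\,\mathbb E\big[V_i(p)-V_{i-1}(p)\big]+16dt^2\|f\|+O(\|f\|/L).$$
Sum over $i=2,\dots,L$. The first terms telescope to at most $2d\|f\|$. The others sum to $O(\|f\|)$ because $Lt^2\le1/4$. Dividing by $t$ finishes the proof. ∎

## 5. Solving the local problems

For $x\in X_Q$ and $\omega>0$, define $\lfloor x\rfloor_\omega\in X_Q$ as follows. Round each coordinate other than the one at $c_Q$ towards zero to a multiple of $\omega$, then adjust the coordinate at $c_Q$ to restore the total. With $o=\tau(f_Q)[c_Q]$,
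$$|\lfloor x\rfloor_\omega-x|\le2k\omega,\qquad|\lfloor x\rfloor_\omega-o|\le2|x-o| . \tag{4}$$
If $x$ is integer and $\omega\in\{2^j:j\in\mathbb Z\}$, then $\lfloor x\rfloor_\omega$ is integer.

**Lemma 12.** Each cell can be given a table with the following property. From the tables of its children, one can compute the table of a cell $Q$, and an integer $Z\in X_Q$ with $H_Q(Z)\le(1+3/L)h_Q$, in deterministic time
$$\big(r\cdot2^{L^{2d+1}}\cdot\log(n\Delta)\big)^{O(1)}. \tag{5}$$

*Proof.* Let $\eta=1/(5L^2)$. A table is a finite set $T_Q\subset X_Q$ with values $v(z)$ for $z\in T_Q$. It defines the function
$$\tilde F_Q(x)=\min_\theta\Big\{\sum_z\theta_zv(z)+\Big\|x-\sum_z\theta_zz\Big\|_Q\Big\},$$
where $\theta$ ranges over probability vectors on $T_Q$. We ensure by induction that at level $i$,
$$F_Q\le\tilde F_Q\le(1+5i\eta)F_Q\quad\text{on }X_Q. \tag{6}$$
For a level-0 cell or an empty cell, the single entry $v(f_Q)=0$ is exact, and we take $Z=f_Q$. So let $Q$ be nonempty of level $i\ge1$. Write $F=F_Q$, $H=H_Q$ and $\gamma=1+5(i-1)\eta$.

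*A lower bound on $F$.* Every $x\in X_Q$ has $|x|\ge|o|$, so $|x-o|\le2|x|$. By Lemma 9(a,b),
$$F(o)\le F(x)+4ds|x|\le5dm\,F(x). \tag{7}$$
Also $F(o)\ge1/m$. Indeed, either $o\ne0$ and $\alpha|o|\ge1/m$, or $o=0$ and $\|f_Q\|\ge1$.

*Evaluating one point.* Replacing each $F_C$ by $\tilde F_C$ turns (2) into a linear program. Let $v(x)$ be its value, rounded up to a multiple of $\eta/(5dm^2)$. By (7), the rounding adds at most $\eta F(x)$. Thus
$$F(x)\le v(x)\le(\gamma+\eta)F(x)\le(1+1/L)F(x). \tag{8}$$

*The table.* Compute $\Gamma=v(o)$. By (7) and (8), $F\ge\Gamma/(10dm)$ on $X_Q$. Let $R=4\Gamma/(\eta\alpha)$. Let $\omega$ be the largest number $2^j$, $j\in\mathbb Z$, with $4dks\,\omega\le\eta\Gamma/(10dm)$. By (4),
$$2ds\,|x-\lfloor x\rfloor_\omega|\le\eta F(x)\quad\text{for all }x\in X_Q. \tag{9}$$
Let $T_Q$ consist of all $z\in X_Q$ with $|z-o|\le R$ whose coordinates outside $c_Q$ are multiples of $\omega$. Since $R/\omega=O(km^2/\eta^2)$, we have $|T_Q|\le L^{O(k)}=2^{O(L^{2d+1})}$.

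*Proof of (6).* The lower bound follows from $v\ge F$ and Lemma 9(b). For the upper bound there are two cases.

If $|x-o|\le R/2$, then $z=\lfloor x\rfloor_\omega$ lies in $T_Q$ by (4). By (8), (9) and Lemma 9(b),
$$\tilde F_Q(x)\le v(z)+\|x-z\|_Q\le\big((\gamma+\eta)(1+\eta)+\eta\big)F(x)\le(\gamma+5\eta)F(x).$$

Otherwise $|x|>R/4$, so $F(x)\ge\alpha|x|\ge\Gamma/\eta$. Lemma 9(a) gives $\|x-o\|_Q\le F(x)+F(o)$. Using the entry $o$,
$$\tilde F_Q(x)\le F(x)+2\Gamma\le(1+2\eta)F(x).$$

*Finding $Z$.* Let $Z$ minimize the score $v(z)+\langle p,\mu(z-f_Q)\rangle+\lambda|z|$ over integer $z\in T_Q$. The constant $\mu(f_Q)$ need not be known for this. By (8) and Lemma 9(a), the score of $z$ lies between $H(z)$ and $(1+2/L)H(z)$.

Let $x^*$ attain $h_Q$. Then $\lambda|x^*|\le H(o)\le\frac32\Gamma+\lambda|o|$. Since $\lambda\ge\alpha$ and $\alpha|o|\le\Gamma$, we get $|x^*-o|\le\frac72\Gamma/\alpha\le R/2$. So $z=\lfloor x^*\rfloor_\omega$ is an integer point of $T_Q$. By (9),
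$$H(z)\le h_Q+\eta F(x^*)\le(1+2\eta)h_Q.$$
Therefore $H(Z)\le(1+2/L)(1+2\eta)h_Q\le(1+3/L)h_Q$.

*Time.* Building $f_Q$ one unit at a time and using Lemma 9(c,d) gives $\Gamma=O(s|f_Q|)$. Also $\Gamma\ge1/m$. So all table entries have $O(L+\log(n\Delta))$ bits. We solve $|T_Q|$ linear programs, each involving the tables of $r^d$ children. This gives (5). ∎

For Theorem 3 we use an exact solver instead.

**Lemma 13.** An integer $Z$ with $H_Q(Z)=h_Q$ can be found in time polynomial in $n$, $L$ and $\log\Delta$.

*Proof.* In (2) we may set $x_C=0$ for empty children, since for them $F_C(x_C)\ge\|x_C\|$. Unroll (2) into an uncapacitated network as follows.

A nonempty level-0 cell $C$ is one outer vertex with supply $\tau(f_C)$. Each nonempty cell $P\subseteq Q$ of level $l\ge1$ has an inner and an outer vertex for each site, joined by an edge of length $\alpha_l$. The inner vertices of $P$ and the outer vertices of its children form a clique with lengths $\operatorname{dist}$. Add a ground vertex with demand $\tau(f_Q)$. Each outer vertex $z$ of $Q$ has an arc to the ground of cost $\lambda+\langle p,z\rangle$, and an arc back of cost $\lambda-\langle p,z\rangle$.

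Minimum-cost flow in this network minimizes $H_Q(x)+\langle p,\mu(f_Q)\rangle$, where $x(z)$ is the net flow from $z$ to the ground. The optimum is finite and the supplies are integers, so an integer optimum can be found in polynomial time. ∎

## 6. Keeping the exports stable

The solution $Z$ may change greatly after one update. We therefore move $W_Q$ only a bounded distance towards it.

**Lemma 14.** Suppose (I) holds for $Q$, and $f$ changes by $\pm[a]$ with $a\in Q$. Given an integer $Z$ with $H_Q(Z)\le(1+3/L)h_Q$ for the new input, we can restore (I) with an export $W'$ satisfying $|W'-W_Q|=O(kL^2)$.

*Proof.* Write $H$ and $h$ for the new $H_Q$ and $h_Q$. Put $U=W_Q\pm[c_Q]$ and $\Lambda=200dkL^2$. By Lemma 9(c) and $L\ge4$,
$$H(U)\le(1+4/L)(h+6ds)+6ds\le(1+4/L)h+18ds .$$
If $|Z-U|\le\Lambda$, take $W'=Z$. Otherwise let $\theta=\Lambda/|Z-U|$ and take
$$W'=\lfloor(1-\theta)U+\theta Z\rfloor_1 .$$
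In both cases $W'$ is integer and $|W'-W_Q|\le\Lambda+2k+1$.

It remains to check (I) in the second case. By Lemma 9(a),
$$\lambda|Z-U|\le H(Z)+H(U)\le4h+18ds .$$
Since $18ds\le\lambda\Lambda/2\le\lambda|Z-U|/2$, we obtain $\lambda|Z-U|\le8h$. Hence $\theta h\ge\lambda\Lambda/8=25dkLs$. By convexity, Lemma 9(b) and (4),
$$H(W')\le(1-\theta)H(U)+\theta H(Z)+4dks\le(1+4/L)h-\theta h/L+22dks\le(1+4/L)h.\qquad∎$$

## 7. The upper bounds

**Proposition 15.** Let $f$ be a balanced integer charge on $\{0,\dots,\Delta-1\}^d$ with $|f|=O(n)$. Suppose it starts at zero and is updated by a sequence of dipoles fixed in advance. For every $L\ge4$, one can maintain an integer flow with boundary $f$ such that:

- its expected length is $O(\sqrt L)\|f\|$ at every time;
- it has at most $n\,r^dL^{O(1)}$ unit arcs, and at most $r^dL^{O(1)}$ change per update;
- the worst-case update time is (5), or alternatively is polynomial in $n,r,L,\log\Delta$.

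*Proof.* Store the nonempty cells, with their tables and exports, in a balanced search tree. Process the two endpoints of the dipole in turn. For each endpoint, visit the cells containing it from the bottom up. In each cell of level at least 1, compute $Z$ by Lemma 12 or Lemma 13, and apply Lemma 14. No other cell's local problem changes, so (I) is restored everywhere.

Only $O(L)$ of the charges $g_Q$ and $g_{\rm top}$ have changed. Each has changed by a sum of $O(kL^2)$ dipoles, and each lives on $O(r^dk)$ fixed locations. Update their optimal flows by Lemma 5. This proves the bounds on time and on the number of changes. Proposition 11 bounds the length.

By Lemma 9(c,d), $h_Q\le6ds|f_Q|$. Hence $|W_Q|\le2h_Q/\lambda\le12dL|f_Q|$, and the charges $g_Q$ and $g_{\rm top}$ have total mass $O(nL^2)$. An optimal flow for $g$ decomposes into $|g|/2$ simple paths, which bounds the number of unit arcs. ∎

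**Proof of the upper bound in Theorem 3.** Take $L=\max\{4,\lceil2d\log\Delta/\log\rho\rceil\}$. Then $r^d=O(\sqrt\rho)$ and $L=O(\log n/\log\rho)$. If $C$ is large enough, the factor $L^{O(1)}$ in Proposition 15 is $O(\sqrt\rho)$. Apply that proposition with the exact solver, followed by Lemma 4. ∎

**Proof of Theorem 1.** For fixed $\varepsilon$, it suffices to apply Proposition 15 and Lemma 4 with $L=\Theta(1/\varepsilon)$. To cover the whole stated range, we first split the scales into $J$ blocks.

Let $D=\max\{2,\lceil\Delta^{1/J}\rceil\}$. Take nested grids of sides $D^0,\dots,D^J$, with a common shift drawn uniformly from $\{0,\dots,D^J-1\}^d$. Let $q_j(a)$ be the lower corner of the cell of side $D^j$ containing $a$. For $0\le j<J$ and each cell $P$ of side $D^{j+1}$, put
$$f^P=\sum_{a\in P}f(a)\big([q_j(a)]-[q_{j+1}(a)]\big).$$
Also put $f^{\rm top}=\sum_af(a)[q_J(a)]$.

These balanced charges sum to $f$. Each $f^P$ has mass $O(n)$ and lives on a scaled copy of $\{0,\dots,D-1\}^d$. The charge $f^{\rm top}$ lives on at most $2^d$ locations. One update to $f$ causes $O(J)$ dipole updates to these charges.

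Consider a pair $(a,b)$ of an optimal matching and a fixed $j<J$. If $a$ and $b$ lie in the same cell $P$, they contribute $[q_j(a)]-[q_j(b)]$ to $f^P$. Counting grid hyperplanes between them in each coordinate shows that
$$\mathbb E\operatorname{dist}(q_j(a),q_j(b))=\operatorname{dist}(a,b).$$
With probability at most $\operatorname{dist}(a,b)/D^{j+1}$ they lie in different cells, and then they contribute two dipoles of length at most $dD^{j+1}$ each. The displayed identity also holds for $j=J$. Hence
$$\mathbb E\Big[\|f^{\rm top}\|+\sum_P\|f^P\|\Big]=O(J)\,\|f\| .$$

Run Proposition 15 on each $f^P$, with randomness independent of this shift. Use Lemma 5 for $f^{\rm top}$, and apply Lemma 4 to the sum of the flows. The ratio is $O(J\sqrt L)$. Inside each block, $r\le4\Delta^{1/(JL)}$. So for $J=O(\log n)$ the worst-case update time is
$$\big(\Delta^{1/(JL)}\cdot2^{L^{2d+1}}\cdot\log n\big)^{O(1)} .$$

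For a small constant $c>0$ and a large constant $c'$, choose
$$L=\max\Big\{4,\big\lfloor c\min\{1/\varepsilon,(\varepsilon\log n)^{1/(2d+1)}\}\big\rfloor\Big\},\qquad J=\lceil c'/(\varepsilon L)\rceil .$$
The update time is then $n^{\varepsilon/2}\log^{O(1)}n$. Since $L\le4/\varepsilon$, the ratio is $O(1/(\varepsilon\sqrt L))$, which is the general bound in the theorem.

If $\varepsilon\ge(\log n)^{-1/(2d+2)}$, then $L=\Theta(1/\varepsilon)$ and the polylogarithmic factor is $O(n^{\varepsilon/2})$. This gives ratio $O(1/\sqrt\varepsilon)$ in time $O(n^\varepsilon)$. ∎

## 8. The lower bound

We prove Theorem 2, which also gives the lower bound in Theorem 3. The parameters of this section are independent of the earlier ones.

Suppose an algorithm has ratio $\beta$ and makes at most $\rho T$ edge changes in expectation on every sequence of $T$ updates. Put
$$K=\lceil4\rho\log n\rceil,\qquad L=\Big\lfloor\frac{\log(n/2)}{2\log K}\Big\rfloor,\qquad N=K^{2L}\le n/2 .$$
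We show that $\beta\ge\sqrt L/5$. Together with $\beta\ge1$, this proves the theorem. We may assume $L\ge1$. Note that $K\ge4\rho L$.

**The points.** For $1\le i\le L$, let $\ell_i=K^{2i}$ and $P_i=N/\ell_i$. *Layer $i$* consists of the $P_i$ pairs
$$\{\,i+2j\ell_i,\ \ i+(2j+1)\ell_i\,\},\qquad0\le j<P_i .$$
The layer has a sign $\sigma_i$. If $\sigma_i=1$, the left point of every pair is red and the right point is blue. If $\sigma_i=-1$, the colours are reversed.

There are at most $N$ pairs in total, and all points lie in $[0,2N)$. The points are distinct, because different layers have different residues modulo $K^2$.

**The updates.** There are rounds $u=0,\dots,P_1-1$. In round $u$, for each $i$ such that $P_i$ divides $u$, we delete layer $i$ if it is present, draw a fresh uniform sign $\sigma_i$, and insert the layer.

This makes at most $2LP_1$ updates. The sequence is independent of the algorithm's randomness, and expectations below are over both. Let $c_u$ be the expected number of edge changes in round $u$. Then
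$$\sum_uc_u\le2\rho LP_1. \tag{10}$$
Let $M_u$ be the matching at the end of round $u$.

**The optimum is small.** Let $\chi_i$ be the indicator of the union of the intervals spanned by the pairs of layer $i$. On the line, the optimum is the integral of the absolute prefix imbalance. So at the end of each round,
$$\mathrm{OPT}=\int_0^{2N}\Big|\sum_i\sigma_i\chi_i(x)\Big|\,dx .$$
The current signs are independent and uniform, so the integrand has second moment at most $L$. Thus $\mathbb E\,\mathrm{OPT}\le2N\sqrt L$, and
$$\mathbb E\operatorname{cost}(M_u)\le2\beta N\sqrt L. \tag{11}$$

**The algorithm pays at every scale.** Fix $i$. Let $\varphi(x)$ be the distance from $x$ to $i+2\ell_i\mathbb Z$. This function is 1-Lipschitz and takes values in $[0,\ell_i]$. For a set $S$ of red–blue edges, write $\varphi(S)=\sum_{(a,b)\in S}(\varphi(b)-\varphi(a))$.

For a perfect matching, this sum depends only on the coloured points. Layer $i$ contributes $\sigma_iN$, and the contribution of the other layers is independent of $\sigma_i$. Hence
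$$\mathbb E[\sigma_i\,\varphi(M_u)]=N. \tag{12}$$

Call an edge *short* if its length is at most $\ell_i/K$, *long* if its length exceeds $K\ell_i$, and *medium* otherwise. Let $m_{i,u}$ be the total length of the medium edges of $M_u$. We bound the contribution of each class to (12).

- Medium edges contribute at most $\mathbb E\,m_{i,u}$.
- A long edge contributes at most $\ell_i$, which is at most $1/K$ of its length. So long edges contribute at most $\mathbb E\operatorname{cost}(M_u)/K$.
- For short edges, let $u'=P_i\lfloor u/P_i\rfloor$ be the round in which the current $\sigma_i$ was drawn. Let $S'$ be the set of short edges in the matching just before that round. It is independent of $\sigma_i$, so $\mathbb E[\sigma_i\varphi(S')]=0$. Each later edge change alters the sum over short edges by at most $\ell_i/K$. So short edges contribute at most $(\ell_i/K)(c_{u'}+\dots+c_u)$.

Now average over the $P_1$ rounds, and let a bar denote the average of expectations. Each $c_v$ occurs in at most $P_i$ of the sums $c_{u'}+\dots+c_u$. By (10), short edges contribute on average at most
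$$(\ell_i/K)\cdot P_i\cdot2\rho L=2\rho LN/K\le N/2 .$$
Therefore (12) gives
$$N/2\le\overline{m_i}+\overline{\operatorname{cost}}/K .$$
Since $K\ell_i=\ell_{i+1}/K$, an edge is medium for at most one $i$. Summing over $i$ and using (11),
$$\frac{LN}2\le\Big(1+\frac LK\Big)\overline{\operatorname{cost}}\le\frac54\cdot2\beta N\sqrt L .$$
Hence $\beta\ge\sqrt L/5$. ∎

## References

1. G. Goranci, P. Kiss, N. Patel, M. P. Seybold, E. Szilagyi, D. W. Zheng. Fully dynamic Euclidean bi-chromatic matching in sublinear update time. ICML 2025, PMLR 267:20162–20186.
2. V. Gupta, R. Krishnaswamy, S. Sandeep. PERMUTATION strikes back: the power of recourse in online metric matching. arXiv:1911.12778.
3. G. Goranci, S. H.-C. Jiang, P. Kiss, Q. Kong, Y. Qian, E. Szilagyi. Tree embedding in high dimensions: dynamic and massively parallel. arXiv:2510.22490.
4. N. Megow, L. Nölke. Online minimum cost matching on the line with recourse. arXiv:2001.03107.
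5. A constant-competitive algorithm for online metric matching on the line with $o(\log n)$ amortized recourse. arXiv:2612.15455.
6. S. Bhore, A. Filtser, C. D. Tóth. Online duet between metric embeddings and minimum-weight perfect matchings. SODA 2024; arXiv:2310.14078.
7. M. de Berg, U. Schmidt-Kraepelin, A.-O. Ștef. On the stability of minimum-weight perfect matching on the line. arXiv:2607.16137.
8. P. K. Agarwal, K. R. Varadarajan. A near-linear constant-factor approximation for Euclidean bipartite matching? SoCG 2004.
9. A. Andoni, A. Nikolov, K. Onak, G. Yaroslavtsev. Parallel algorithms for geometric graph problems. STOC 2014; arXiv:1401.0042.
10. P. Indyk. A near linear time constant factor approximation for Euclidean bichromatic matching (cost). SODA 2007.
11. K. Murota. *Discrete Convex Analysis*. SIAM, 2003.
12. E. Peserico, M. Scquizzato. Matching on the line admits no $o(\sqrt{\log n})$-competitive algorithm. ICALP 2021.
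13. R. K. Ahuja, T. L. Magnanti, J. B. Orlin. *Network Flows*. Prentice Hall, 1993.
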